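\documentclass[a4paper,leqno,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\otr}{otr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\lam{\lambda}
\def\bm{\mathbf m}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\cP}{\mathcal P}
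\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\title{On Kostant's generalization of the\\ Amitsur--Levitzki theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a field of characteristic zero and $V=K^n$. Kostant bounded
the least degree of a standard identity satisfied by $\fsl_n$ in a
finite dimensional representation. We determine this degree exactly
for every tensor product of symmetric powers of $V$. It equals $2N+2$,
where $N$ is the largest number of edges of a complete multipartite
graph on $n$ vertices whose parts satisfy explicit linear inequalities.
For the action of $\fsl_n$ on polynomials in $r$ vectors and covectors,
$N$ is the number of edges of the $(r+1)$-partite Tur\'an graph. The
case $r=1$ settles a problem left open by Dzhumadil'daev and
Yeliussizov. We also obtain an upper bound for each irreducible
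representation, depending only on the largest number of equal entries
of its highest weight, and show that it is attained generically.
\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic zero, $n\geq2$ and $V=K^n$. We
write $\N$ for the set of non-negative integers. The standard
polynomial of degree $d$ is
$$
\St_d(y_1,\dots,y_d):=\sum_{w\in\Sym_d}\sign(w)\,y_{w(1)}\cdots y_{w(d)}.
$$
Given a representation $\pi:\fsl_n\to\End M$, let $d(M)$ be the least
$d$ such that $\St_d$ vanishes whenever its arguments lie in
$\pi(\fsl_n)$. It then vanishes in all higher degrees as well. The
theorem of Amitsur and Levitzki \cite{AL} says that $\St_{2n}$ vanishes
on all $n\times n$ matrices. Kostant related this fact to Lie algebra
cohomology in \cite{K1}, and later extended it to all reductive Lie
algebras. For $\fsl_n$ his result reads as follows.

\begin{theorem}\label{kostant} {\rm(\cite{K2}; see also \cite{K3})}
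Let $M$ be finite dimensional. If $\pi(x)^h=0$ for every nilpotent
$x\in\fsl_n$, then $d(M)\leq2h$.
\end{theorem}

This raises the problem of finding the true value of $d(M)$. The
corresponding problem for skew-symmetric matrices was studied by Kostant
\cite{K1} and Rowen \cite{Row}. For a submodule of $V^{\otimes k}$,
Theorem \ref{kostant} gives the bound $2k(n-1)+2$. Pham and Tan
\cite[Theorem 1.3]{PT} have recently proved a bound linear in $k$ for
tensor powers over any Lie algebra. Huber and Procesi \cite{HP}
classified the tensor monomials whose alternation vanishes on matrices.
The standard polynomial on $V^{\otimes k}$ is a sum of many such
alternations, so their theorem does not decide when it vanishes.

Even symmetric powers present a difficulty. Dzhumadil'daev and
Yeliussizov \cite{DY} studied the operators $x_i\partial_j$ acting on
$K[x_1,\dots,x_n]$. Using path decompositions of digraphs, they found
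that the least degree of a standard identity is $4,6,10$ for
$n=2,3,4$. They left the general value open.

We solve the problem for all the modules
$$
M^\lam:=S^{\lam_1}V\otimes S^{\lam_2}V\otimes\cdots\otimes S^{\lam_r}V,
$$
where $\lam=(\lam_1\geq\dots\geq\lam_r>0)$ is a partition with $r\geq1$
parts.

\begin{definition}\label{adm}
A sequence $\bm=(m_0,m_1,\dots,m_r)\in\N^{r+1}$ with sum $n$ is called
$\lam$-admissible if
$$
\sum_{j=i}^r(j-i+1)\,m_j\leq\lam_i+\lam_{i+1}+\dots+\lam_r
\qquad\text{for }1\leq i\leq r.
$$
We put
$$
E(\bm):=\sum_{i<j}m_im_j,\qquad
N(\lam):=\max\bigl\{E(\bm)\bigm|\text{$\bm$ is $\lam$-admissible}\bigr\}.
$$
\end{definition}

Thus $E(\bm)$ counts the edges of the complete multipartite graph with
parts of sizes $m_0,\dots,m_r$. Our main result is the following.

\begin{theorem}\label{main}
For every non-empty partition $\lam$ we have $d(M^\lam)=2N(\lam)+2$.
\end{theorem}

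For $\lam=(1)$ this is $2n$. For $n=7$ and $\lam=(4,2)$ the optimal
sequence is $(3,2,2)$, so $d(M^\lam)=34$, whereas Theorem
\ref{kostant} gives $74$.

The maximum of $E(\bm)$ over all $\bm\in\N^{r+1}$ with sum $n$ is the
Tur\'an number $T_{r+1}(n)$. It is attained exactly when the $m_j$
differ by at most one, and it equals the largest number of edges of a
graph on $n$ vertices containing no complete graph on $r+2$ vertices.
Let $\cP_{p,q}$ be the symmetric algebra of
$V^{\oplus p}\oplus(V^*)^{\oplus q}$.

\begin{theorem}\label{turan}
If $r=p+q\geq1$, then $d(\cP_{p,q})=2T_{r+1}(n)+2$.
\end{theorem}

Both theorems remain true with $\gl_n$ in place of $\fsl_n$ (see Lemma
\ref{powers}). Hence the least degree for the operators $x_i\partial_j$
is $2\lfloor n^2/4\rfloor+2$, in agreement with the values in \cite{DY}.

We draw consequences for irreducible modules in Corollary \ref{irr}. In
particular, if the highest weight of a non-trivial irreducible module
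$L$ has $b$ equal entries, then $d(L)\leq2T_{n-b+1}(n)+2$, and equality
holds for generic such weights. We do not obtain the exact value for
every irreducible module.

The paper is arranged as follows. Section 2 recalls the generic
Grassmann matrix and encodes the standard identities of all the
$M^\lam$ in one generating function. Section 3 proves the upper bound
by triangularizing an auxiliary $r\times r$ matrix over a
non-commutative ring. Section 4 proves the lower bound in three steps,
by reduction to a confluent Vandermonde determinant, and then derives
the remaining results.

\section{The generic Grassmann matrix}

We use the language of Procesi \cite{P}, which develops an idea of
Rosset \cite{Ros}. Let $\Lambda=\bigwedge\gl_n^*$ be the exterior
algebra on the coordinates $x_{ij}$. Put
$$
X:=(x_{ij})\in\Mat_n(\Lambda),\qquad Y:=X^2,\qquad \tau_j:=\tr X^{2j+1}.
$$
The next lemma is classical.

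\begin{lemma}\label{classical} {\rm(\cite{K1}, \cite{P}, \cite{HP})}
We have $X^{2n}=0$, and $\tr X^{2j}=0$ for $j\geq1$. The product
$\tau_0\tau_1\cdots\tau_{n-1}$ spans the top component $\Lambda^{n^2}$.
\end{lemma}

Let $\int:\Lambda\to K$ be the linear form which vanishes in degrees
below $n^2$ and takes the value $1$ on this product.

For a representation $\pi$ of $\gl_n$ on $M$ we define the following
elements of $\Lambda\otimes\End M$, where the $\mathsf e_{ij}$ are the
matrix units:
$$
X_M:=\sum_{i,j}x_{ij}\,\pi(\mathsf e_{ij}),\qquad
X'_M:=X_M-\tfrac1n\tau_0\,\pi(1),\qquad Y_M:=X_M^2 .
$$

\begin{lemma}\label{powers}
The polynomial $\St_d$ vanishes on $\pi(\gl_n)$ if and only if
$X_M^d=0$, and on $\pi(\fsl_n)$ if and only if $(X'_M)^d=0$. Moreover
$(X'_M)^2=Y_M=\pi(Y)$.
\end{lemma}

\begin{proof}
The elements $X_M$ and $X'_M$ have the form $\sum_a\omega_a\pi(y_a)$,
where $(y_a)$ is a basis of $\gl_n$ or $\fsl_n$ respectively and the
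$\omega_a\in\Lambda^1$ are linearly independent. In the $d$th power of
this sum, the coefficient of $\omega_{a_1}\cdots\omega_{a_d}$ is
$\St_d(\pi(y_{a_1}),\dots,\pi(y_{a_d}))$. This gives the first
assertion. The square of the sum is
$\sum_{a<b}\omega_a\omega_b\,\pi([y_a,y_b])$, so $Y_M=\pi(Y)$. Finally,
$\tau_0\pi(1)$ has square zero and anticommutes with $X_M$.
\end{proof}

If $M$ is a polynomial representation, it follows that $\exp Y_M$ is the
action on $M$ of the invertible matrix $e^Y$, whose entries lie in the
commutative ring $\Lambda_{\rm ev}$.

For $M=V^{\otimes k}$, let $X_l$ denote $X$ acting in the $l$th tensor
factor. For $J\subseteq\{0,\dots,n-1\}$, let $\tau_J$ be the product of
the $\tau_j$ with $j\in J$, taken in increasing order.

\begin{lemma}\label{fft}
The $GL_n$-invariants of $\Lambda\otimes\End V^{\otimes k}$ are spanned
by the elements $\tau_J\,\sigma X_1^{c_1}\cdots X_k^{c_k}$ with
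$\sigma\in\Sym_k$ and $0\leq c_l<2n$.
\end{lemma}

\begin{proof}
By Schur--Weyl duality, the equivariant multilinear maps
$\gl_n^d\to\End V^{\otimes k}$ are spanned by products of traces of
words, a permutation, and a tensor product of $k$ words. Alternate the
$d$ arguments and apply Lemma \ref{classical}.
\end{proof}

We now introduce auxiliary coefficients. Let $R=\bigoplus_{c\geq0}R_c$
be a graded commutative $K$-algebra, so that elements of odd degree
anticommute. We call its grading the \emph{weight}, to distinguish it
from the degree in $\Lambda$. Odd elements of $R$ anticommute with the
$x_{ij}$ in $R\otimes\Lambda$, and $\int$ is extended to an $R$-linear
map. Let $\cQ(R)$ be the ring of expressions
$$
\alpha+\beta\xi,\qquad \alpha\in R_{\rm ev}[[t]],\quad
\beta\in R_{\rm odd}[[t]],
$$
with the product
$$
(\alpha+\beta\xi)(\alpha'+\beta'\xi)
=(\alpha\alpha'-t\beta\beta')+(\alpha\beta'+\beta\alpha')\xi .
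$$
In other words, $\xi$ is an odd variable with $\xi^2=t$. Since
$\beta^2=0$, we have
\begin{equation}\label{power}
(\alpha+\beta\xi)^h=\alpha^h+h\,\alpha^{h-1}\beta\,\xi
\qquad(h\geq1).
\end{equation}
The substitution $\xi\mapsto X$, $t\mapsto Y$ defines a ring
homomorphism
$$
\Mat_r(\cQ(R))\longrightarrow
\Mat_{rn}\bigl((R\otimes\Lambda)_{\rm ev}\bigr),\qquad
\bA\longmapsto\bA(X).
$$
For $\bA=(\alpha_{ab}+\beta_{ab}\xi)$ we put $A_0:=(\alpha_{ab}(0))$ and
$\otr\bA:=\sum_a\beta_{aa}$. The formula for the product shows that
$\otr(\bA\bA')=\otr(\bA'\bA)$. This is a version of the odd trace of the
queer superalgebra, and the series $Q$ below is a version of the queer
determinant; compare \cite{Sh}.

Let $z_1,\dots,z_r$ be variables of weight $0$. From now on we allow
formal power series in these variables as coefficients. We write $[t^i]f$
for the coefficient of $t^i$ in $f$.

\begin{definition}\label{dfnF}
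Let $\bB\in\Mat_r(\cQ(R))$ and $\bA=\diag(z_1,\dots,z_r)\,\bB$. Let
$\eta=\sum_{j<n}\eta_jt^j$ have odd coefficients. We define
$$
F(\bA,\eta):=\int\exp\Bigl(\sum_{j<n}\eta_j\tau_j\Bigr)
\det\bigl(1-e^Y\bA(X)\bigr)^{-1}.
$$
Here $e^Y$ acts on the second factor of $K^r\otimes V$. We write
$F_\lam(\bA,\eta)$ for the coefficient of
$z^\lam=z_1^{\lam_1}\cdots z_r^{\lam_r}$.
\end{definition}

\begin{proposition}\label{formula}
With a sign depending only on $n$, we have
$$
F(\bA,\eta)=\pm\det(1-A_0)^{-n}\prod_{i=0}^{n-1}[t^i](\eta+Q),
\qquad\text{where}\quad
Q:=\sum_{h\geq1}\frac{e^{ht}}{h}\otr(\bA^h).
$$
\end{proposition}

\begin{proof}
By Lemma \ref{classical},
$$
\tr\bigl(e^Y\bA(X)\bigr)^h=n\tr(A_0^h)
+\sum_{i<n}[t^i]\bigl(e^{ht}\otr(\bA^h)\bigr)\,\tau_i .
$$
Since $\det(1-Z)^{-1}=\exp\sum_{h\geq1}\tr(Z^h)/h$, the integrand in
Definition \ref{dfnF} equals
$$
\det(1-A_0)^{-n}\prod_{i<n}\bigl(1+[t^i](\eta+Q)\,\tau_i\bigr).
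$$
Only the term containing all the $\tau_i$ has degree $n^2$.
\end{proof}

\section{The upper bound}

In this section $R$ is the free graded commutative algebra on
generators $b^{(c)}_{ab}$ of weight $c$ and $\eta_j$ of weight $2j+1$,
where $1\leq a,b\leq r$, $0\leq c<2n$ and $0\leq j<n$. We take
$$
\bB=\sum_c\bigl(b^{(c)}_{ab}\bigr)\xi^c
$$
and write $F$ and $F_\lam$ for the resulting series and its coefficient.

We first show that $F$ detects the powers of $Y_M$. Testing an
alternating tensor polynomial by completing it to degree $n^2$ and
taking traces against permutations is the method of Huber and Procesi
\cite{HP}.

\begin{lemma}\label{detect}
Let $M=M^\lam$. If $Y_M^N\neq0$, then $F_\lam$ has a non-zero component
of weight $n^2-2N$.
\end{lemma}

\begin{proof}
Let $k=|\lam|$ and $U=V^{\otimes k}$. Let $\Sym_\lam$ be the Young
subgroup of $\Sym_k$ and $\varepsilon=\sum_{w\in\Sym_\lam}w$. Then
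$M\cong\varepsilon U$, so $\varepsilon Y_U^N$ is a non-zero invariant of
degree $2N$ in $\Lambda\otimes\End U$. The pairing
$(f,g)\mapsto\int\tr(fg)$ is non-degenerate and $GL_n$-invariant. By
complete reducibility it remains non-degenerate on the invariants. By
Lemma \ref{fft} there are therefore $J$, $\sigma$ and $c_1,\dots,c_k$,
with $\deg\tau_J+\sum_lc_l=n^2-2N$, such that
\begin{equation}\label{nonzero}
\int\tau_J\tr\bigl(\varepsilon\sigma\exp(Y_U)\,
X_1^{c_1}\cdots X_k^{c_k}\bigr)\neq0 .
\end{equation}
Here we used that $Y_U$ commutes with $\Sym_k$, and that only the term
$Y_U^N/N!$ of the exponential has the degree needed to contribute.

Let $\mathbf j=(1^{\lam_1},\dots,r^{\lam_r})$, regarded as a basis vector
of $(K^r)^{\otimes k}$, and let $\mathbf i=\sigma^{-1}\mathbf j$. For
$w\in\Sym_k$, the trace of
$w\,(\mathsf e_{i_1j_1}\otimes\dots\otimes\mathsf e_{i_kj_k})$ is $1$ if
$w\in\Sym_\lam\sigma$ and $0$ otherwise. Consider the weight preserving
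specialization
$$
\bB\longmapsto\sum_{l=1}^k\zeta_l\,\mathsf e_{i_lj_l}\,\xi^{c_l},
$$
where the $\zeta_l$ are free generators of weight $c_l$. The part of
degree $k$ in the $z_a$ of $\det(1-Z)^{-1}$, for $Z=e^Y\bA(X)$, is
$$
\tr S^k(Z)=\frac1{k!}\sum_{w\in\Sym_k}\tr(wZ^{\otimes k}).
$$
After the specialization, the coefficient of $\zeta_1\cdots\zeta_k$ in
this expression is
$$
\pm z^\lam\sum_{w\in\Sym_\lam\sigma}
\tr\bigl(w\exp(Y_U)X_1^{c_1}\cdots X_k^{c_k}\bigr).
$$
Hence the coefficient of $\zeta_1\cdots\zeta_k\prod_{j\in J}\eta_j$ in
the specialization of $F_\lam$ is, up to sign, the number
\eqref{nonzero}. This monomial has weight $n^2-2N$.
\end{proof}

Let $R'$ be obtained from $R$ by inverting the leading principal minors
of the matrix $(b^{(0)}_{ab})$. Introduce new variables $u_1,\dots,u_r$
of weight $0$, and put
$$
\cR:=\bigoplus_{c\geq0}R'_c[[u_1,\dots,u_r]],\qquad
z_a:=u_1u_2\cdots u_a .
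$$
This embeds our ring of coefficients in $\cR$, and distinct monomials in
the $z_a$ become distinct monomials in the $u_a$. Let
$\cS\subseteq\cQ(\cR)$ be the subring of all series $\sum_cf_c\xi^c$ in
which $f_c$ has weight $c$. The \emph{constant term} of such a series is
its value at $\xi=u_1=\dots=u_r=0$. An element of $\cS$ is a unit as soon
as its constant term is a unit of $R'_0$.

\begin{lemma}\label{triang}
The matrix $\bA$ is conjugate under $GL_r(\cS)$ to an upper triangular
matrix whose $a$th diagonal entry lies in $z_a\cS$.
\end{lemma}

\begin{proof}
We prove this by induction on the size of the matrix, for any $\bB$ over
$\cS$ whose constant term has invertible leading principal minors. The
case of size one is trivial. Write
$$
\bB=\begin{pmatrix}g&\mathbf b\\ \mathbf c&\bD\end{pmatrix},\qquad
\Delta:=\diag(u_2,\,u_2u_3,\,\dots,\,u_2\cdots u_r),
$$
where $g\in\cS$ is a unit. Consider the equation
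$$
\mathbf v=(\mathbf c+\bD\Delta\mathbf v)\,
(g+\mathbf b\Delta\mathbf v)^{-1}
$$
for a column $\mathbf v\in\cS^{r-1}$. Its right hand side modulo
$u_2^{h+1}$ depends only on $\mathbf v$ modulo $u_2^h$, so it can be
solved by iteration. The solution satisfies
$\mathbf v\equiv\mathbf cg^{-1}$ modulo $u_2$, and
$$
\begin{pmatrix}1&0\\-\Delta\mathbf v&1\end{pmatrix}\bA
\begin{pmatrix}1&0\\ \Delta\mathbf v&1\end{pmatrix}
=u_1\begin{pmatrix}g+\mathbf b\Delta\mathbf v&\mathbf b\\
0&\Delta(\bD-\mathbf v\mathbf b)\end{pmatrix}.
$$
The constant term of $\bD-\mathbf v\mathbf b$ is the Schur complement of
the top left entry in the constant term of $\bB$. Its leading principal
minors are quotients of those of the latter matrix, so they are
invertible. The induction hypothesis, with the variables
$u_2,\dots,u_r$, now applies to $\Delta(\bD-\mathbf v\mathbf b)$.
\end{proof}

\begin{theorem}\label{upper}
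Let $M=M^\lam$. If $Y_M^N\neq0$, then $N\leq N(\lam)$. Consequently
$\St_{2N(\lam)+2}$ vanishes on the image of $\gl_n$ in $\End M$.
\end{theorem}

\begin{proof}
Let $\ell_a+\theta_a\xi$ $(1\leq a\leq r)$ be the diagonal entries given
by Lemma \ref{triang}. The series $\ell_a$ and $\theta_a$ are divisible
by $z_a$. The coefficient $[t^c]\ell_a$ has weight $2c$, and
$[t^c]\theta_a$ has weight $2c+1$. Put $y:=e^t$. Since $\otr$ is
invariant under conjugation, \eqref{power} gives
$$
Q=\sum_{a=1}^r\frac{y\,\theta_a}{1-y\ell_a}=\sum_{j=1}^r\phi_jv_j,
$$
where
$$
v_j:=\frac{y^j}{\prod_{b=1}^r(1-y\ell_b)},\qquad
\phi_j:=(-1)^{j-1}\sum_{a=1}^r\theta_a\,e_{j-1}(\ell_b:b\neq a),
$$
and $e_{j-1}$ is the elementary symmetric polynomial. We also put
$\phi_0:=\eta$ and $v_0:=1$. The coefficients
$\phi_{j,c}:=[t^c]\phi_j$ have two properties:
\begin{enumerate}
\item[(a)] $\phi_{j,c}$ is homogeneous of weight $2c+1$. In particular
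these elements anticommute and have square zero.
\item[(b)] $\phi_{j,c}$ is divisible by $z_1z_2\cdots z_j$ in $\cR$.
Indeed, each term of $\phi_j$ is divisible by a product of $j$ of the
$z_a$ with distinct indices, and $z_a$ divides $z_b$ when $a\leq b$.
\end{enumerate}

By Proposition \ref{formula}, $F$ is a finite sum of terms
\begin{equation}\label{term}
f\,\phi_{j_1,c_1}\phi_{j_2,c_2}\cdots\phi_{j_n,c_n},\qquad f\in\cR .
\end{equation}
By (a) we may assume that the pairs $(j_l,c_l)$ in each term are
distinct. Let $m_j$ be the number of $l$ with $j_l=j$, so that
$m_0+\dots+m_r=n$. Every homogeneous component of \eqref{term} has weight
at least
$$
\sum_{j=0}^r\bigl(1+3+\dots+(2m_j-1)\bigr)=\sum_{j=0}^rm_j^2=n^2-2E(\bm).
$$
By (b), the term \eqref{term} is divisible by
$$
\prod_{j=1}^r(z_1\cdots z_j)^{m_j}
=\prod_{i=1}^ru_i^{\sum_{j\geq i}(j-i+1)m_j}.
$$
On the other hand $z^\lam=\prod_iu_i^{\lam_i+\dots+\lam_r}$. So a term
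which contributes to the coefficient of $z^\lam$ has a $\lam$-admissible
sequence $\bm$. By Lemma \ref{detect}, some term contributes to this
coefficient in weight $n^2-2N$. For that term
$n^2-2E(\bm)\leq n^2-2N$, whence $N\leq E(\bm)\leq N(\lam)$. The last
assertion follows from Lemma \ref{powers}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{turan}}

For power series $f_1,\dots,f_n$ in $t$ with coefficients in a
commutative ring, we write $[f_1,\dots,f_n]$ for the determinant of the
matrix $([t^{i-1}]f_l)_{1\leq i,l\leq n}$. Multiplying all the $f_l$ by
one series $g$ multiplies this determinant by $g(0)^n$. We keep the
notation $y=e^t$. For $\bm=(m_0,\dots,m_s)$ with sum $n$, put
$$
W_\bm:=\bigl[\,t^cy^j:\ 0\leq j\leq s,\ 0\leq c<m_j\,\bigr],
$$
the series being listed in lexicographic order of $(j,c)$. Up to
factorials this is a confluent Vandermonde determinant with nodes
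$0,1,\dots,s$. The classical evaluation is
\begin{equation}\label{vdm}
W_\bm=\frac{\prod_j\prod_{c<m_j}c!}{\prod_{i<n}i!}
\prod_{i<j}(j-i)^{m_im_j}>0 .
\end{equation}

We write $L(\kappa)$ for the irreducible $\gl_n$-module of highest weight
$\kappa$, and $\unrhd$ for the dominance order. The multiplicity of
$L(\kappa)$ in $M^\lam$ is the Kostka number $K_{\kappa\lam}$. It is
non-zero exactly when $\kappa\unrhd\lam$, and
$K_{\kappa\nu}\leq K_{\kappa\lam}$ whenever $\nu\unrhd\lam$ (see
\cite[Chapter I]{Mac}).

\begin{theorem}\label{lower}
The polynomial $\St_{2N(\lam)+1}$ does not vanish on the image of
$\fsl_n$ in $\End M^\lam$.
\end{theorem}

\begin{proof}
Put $N:=N(\lam)$ and $k:=|\lam|$. The proof has three steps.\medskip

{\it Step 1. Choice of a summand.} Let $\bm$ be $\lam$-admissible with
$E(\bm)=N$. Rearranging $\bm$ in decreasing order does not increase the
left hand sides in Definition \ref{adm}, so we may assume that
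$m_0\geq m_1\geq\dots\geq m_r$. Let $s$ be the largest index with
$m_s>0$. Since $(n-1,1,0,\dots,0)$ is admissible, we have $N>0$ and hence
$s\geq1$. Put
$$
\mu_a:=m_a+\dots+m_s\quad(1\leq a\leq s),\qquad
h:=k-\sum_jj\,m_j\geq0,
$$
and let $\nu:=(\mu_1+h,\mu_2,\dots,\mu_s)$, a partition of $k$. For
$i\geq2$ we have $\sum_{a\geq i}\nu_a=\sum_{j\geq i}(j-i+1)m_j$. So
admissibility gives $\nu\unrhd\lam$, and $M:=M^\nu$ is isomorphic to a
direct summand of $M^\lam$. It is enough to prove that
$Y_M^NX'_M\neq0$.

We note that
\begin{equation}\label{slack}
h>0\quad\Longrightarrow\quad m_0-m_1\leq1 .
\end{equation}
Indeed, if $h>0$ then $(m_0-1,m_1+1,m_2,\dots,m_r)$ is admissible, and
its value of $E$ is $N+m_0-m_1-1$.\medskip

{\it Step 2. A non-zero coefficient.} Let $R$ now be the exterior algebra
on generators $\vartheta_{a,c}$ of weight $2c+1$, where $0\leq a\leq s$
and $0\leq c<n$. Put $\vartheta_a:=\sum_c\vartheta_{a,c}t^c$. We apply
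Definition \ref{dfnF} with $s$ in place of $r$ and with
$$
\eta=\vartheta_0,\qquad
\bA=\diag\bigl(z_1(1+\vartheta_1\xi),\dots,z_s(1+\vartheta_s\xi)\bigr).
$$
Proposition \ref{formula} and \eqref{power} give
$$
F=\pm\prod_{a=1}^s(1-z_a)^{-n}\prod_{i=0}^{n-1}[t^i]
\Bigl(\vartheta_0+\sum_{a=1}^s\vartheta_a\frac{z_ay}{1-z_ay}\Bigr).
$$
The monomial
$$
\Omega:=\prod_{a=0}^s\ \prod_{c<m_a}\vartheta_{a,c}
$$
has weight $\sum_am_a^2=n^2-2N$. We claim that its coefficient in $F_\nu$
is not zero.

The coefficient of $\Omega$ in $F$ is $\pm\prod_a(1-z_a)^{-n}$ times the
determinant of the series $t^c$ $(c<m_0)$ and
$t^cz_ay/(1-z_ay)$ $(a\geq1,\ c<m_a)$. Put $z_0:=0$. As $m_a\leq m_0$, we
may add $t^c$ to each series of the second kind. The determinant becomes
$$
\Bigl[\frac{t^c}{1-z_jy}:\ 0\leq j\leq s,\ c<m_j\Bigr].
$$
We now use the interpolation formula
$$
\frac1{1-z_jy}=\sum_{i=0}^j
\frac{y^i\prod_{0\leq a<i}(z_j-z_a)}{\prod_{0\leq a\leq i}(1-z_ay)} .
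$$
Since $\bm$ is decreasing, it gives a triangular change of columns, and
the determinant equals $P(z)\,D(z)$, where
$$
P(z):=\prod_{0\leq a<j\leq s}(z_j-z_a)^{m_j},\qquad
D(z):=\Bigl[\frac{t^cy^j}{\prod_{a\leq j}(1-z_ay)}:\ 0\leq j\leq s,\
c<m_j\Bigr].
$$
Order monomials by the exponent of $z_s$ first, then by that of
$z_{s-1}$, and so on. The least term of the homogeneous polynomial $P$ is
$\pm z^\mu$. So $z^\mu$ is the only monomial of $P$ which divides
$z^\nu=z^\mu z_1^h$. The coefficient of $\Omega$ in $F_\nu$ is therefore
$$
\pm[z^h]\,(1-z)^{-n}D(z,0,\dots,0)=\pm[z^h]\,(1-z)^{-2n}\,W(z).
$$
Here we have multiplied all the series by $1-zy$, and
$$
W(z):=\bigl[\,t^c(1-zy)\ \ (c<m_0),\quad
t^cy^j\ \ (1\leq j\leq s,\ c<m_j)\,\bigr].
$$

If $h=0$, the coefficient is $\pm W(0)=\pm W_\bm\neq0$. Suppose that
$h>0$. By \eqref{slack} there are two cases. If $m_0=m_1$, column
operations give $W(z)=W_\bm$, and the coefficient is
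$\pm\binom{2n+h-1}{h}W_\bm\neq0$. If $m_0=m_1+1$, they give
$W(z)=W_\bm\pm zW_{\bm'}$, where $\bm'=(m_1,m_0,m_2,\dots,m_s)$. By
\eqref{vdm},
$$
0<\frac{W_{\bm'}}{W_\bm}=\prod_{j=2}^s\Bigl(\frac{j-1}{j}\Bigr)^{m_j}\leq1 .
$$
Since $\binom{2n+h-1}{h}>\binom{2n+h-2}{h-1}$, the coefficient
$$
\pm\binom{2n+h-1}{h}W_\bm\pm\binom{2n+h-2}{h-1}W_{\bm'}
$$
is again non-zero. The claim follows.\medskip

{\it Step 3. The odd degree.} Since $\bA$ is diagonal, Definition
\ref{dfnF} gives
$$
F_\nu=\int\tr_M\bigl(\exp(Y_M)\,\Theta\bigr),\qquad
\Theta:=\exp\Bigl(\sum_j\vartheta_{0,j}\tau_j\Bigr)
\bigotimes_{a=1}^sS^{\nu_a}\bigl(1+\vartheta_a(Y)X\bigr).
$$
The component $\Theta_c$ of $\Theta$ of weight $c$ has degree $c$ in
$\Lambda$.

Adjoin a new generator $\zeta$ of weight $1$, and replace $\bA$ by
$(1+\zeta\xi)\bA$ and $\eta$ by $\eta-\frac kn\zeta$. We compute the new
$F_\nu$ in two ways. First, the matrix $1+\zeta X$ acts on $M$ as
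$1+\zeta X_M$. So $\Theta$ is multiplied on the left by
$$
\bigl(1-\tfrac kn\zeta\tau_0\bigr)(1+\zeta X_M)=1+\zeta X'_M .
$$
The part of the new $F_\nu$ which has weight $n^2-2N$ and contains
$\zeta$ is thus
\begin{equation}\label{oddpart}
\frac1{N!}\int\tr_M\bigl(Y_M^N\,\zeta X'_M\,\Theta_{n^2-2N-1}\bigr).
\end{equation}
Secondly, we have
$$
(1+\zeta\xi)(1+\vartheta_a\xi)=(1-t\zeta\vartheta_a)+(\zeta+\vartheta_a)\xi,
\qquad \zeta\vartheta_a(\zeta+\vartheta_a)=0 .
$$
By \eqref{power} and Proposition \ref{formula}, the new $F_\nu$ is
obtained from the old one by replacing $\vartheta_{a,0}$ by
$\vartheta_{a,0}+\zeta$ for $a\geq1$, and $\vartheta_{0,0}$ by
$\vartheta_{0,0}-\frac kn\zeta$.

Let $\Omega'$ be $\Omega$ with the factor $\vartheta_{1,0}$ deleted. It
contains $\vartheta_{a,0}$ for every $a\neq1$, because all the $m_a$ with
$a\leq s$ are positive. So $\Omega$ is the only monomial which produces
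$\zeta\Omega'$ under this replacement. By Step 2, $\zeta\Omega'$ has a
non-zero coefficient in the new $F_\nu$. Hence \eqref{oddpart} is not
zero, and $(X'_M)^{2N+1}=Y_M^NX'_M\neq0$. Lemma \ref{powers} finishes the
proof.
\end{proof}

Theorems \ref{upper} and \ref{lower} together prove Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{turan}]
The module $\cP_{r,0}$ is a direct sum of the trivial module and of
modules $M^\lam$, where $\lam$ has at most $r$ parts, and every such
$\lam$ occurs. For these partitions $N(\lam)\leq T_{r+1}(n)$. Equality
holds for $\lam=(n,\dots,n)$ with $r$ parts, since then every sequence in
$\N^{r+1}$ with sum $n$ is admissible. Theorem \ref{main} therefore gives
the result for $q=0$.

In general, $\cP_{p,q}$ is a faithful module over the Weyl algebra in $nr$
variables $w_{ia}$, and $\mathsf e_{ij}$ acts as
$$
\sum_{a\leq p}w_{ia}\partial_{ja}-\sum_{a>p}w_{ja}\partial_{ia}.
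$$
Consider the automorphism of the Weyl algebra which fixes the generators
with $a\leq p$ and, for $a>p$, sends $w_{ia}$ to $\partial_{ia}$ and
$\partial_{ia}$ to $-w_{ia}$. It takes this operator to
$\sum_{a=1}^rw_{ia}\partial_{ja}+q\,\delta_{ij}$. So $\fsl_n$ satisfies the
same identities on $\cP_{p,q}$ as on $\cP_{r,0}$.
\end{proof}

We finish with irreducible modules. For $1\leq r<n$, let
$m_0\geq\dots\geq m_r$ be the part sizes of the $(r+1)$-partite Tur\'an
graph on $n$ vertices. Let $\gamma_{n,r}$ be the partition with parts
$m_a+\dots+m_r$ $(1\leq a\leq r)$.

\begin{corollary}\label{irr}
\begin{enumerate}
\item[(1)] Let $p,q\in\N$ with $1\leq r:=p+q<n$. For every dominant weight
$\lam\in\Z^n$ with $\lam_{p+1}=\dots=\lam_{n-q}$ we have
$$
d(L(\lam))\leq2T_{r+1}(n)+2 .
$$
There is a non-zero polynomial function on the space of such weights
outside whose zero set equality holds.
\item[(2)] Let $\lam$ be a non-empty partition with at most $n$ parts. Then
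$d(L(\lam))\leq2N(\lam)+2$, with equality if $N(\kappa)<N(\lam)$ for all
$\kappa\rhd\lam$. In particular
$d(L(\gamma_{n,r}))=2T_{r+1}(n)+2$.
\item[(3)] Let $n>2r$, and let $\lam$ be a partition with exactly $r\geq1$
parts and $\lam_r\geq n-r$. Then
$$
2T_{r+1}(n-r)+2\leq d(L(\lam))\leq2T_{r+1}(n)+2 .
$$
Thus $d(L(\lam))=\frac{r}{r+1}\,n^2+O(rn)$, uniformly in $\lam$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) After twisting by a power of the determinant, we may assume that the
equal entries are zero. The irreducible constituents of $\cP_{p,q}$ are
those of the modules $L(\alpha)\otimes L(\beta)^*$, where the partitions
$\alpha$ and $\beta$ have at most $p$ and $q$ parts respectively. The
highest weight of such a constituent is the sum of the highest weight of
either factor and a weight of the other. Hence its entries in positions
$p+1,\dots,n-q$ vanish. Conversely, every dominant weight with this
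property is the sum of two such highest weights. Theorem \ref{turan} now
gives the inequality, and shows that it is an equality for at least one
$\lam$.

Let $H\subseteq U(\fsl_n)$ be the span of the values of
$\St_{2T_{r+1}(n)+1}$ on $\fsl_n$. It is stable under the adjoint action.
Let $v$ be a highest weight vector of $L(\lam)$ and $v^*$ a lowest weight
vector of its dual, with $v^*(v)=1$. The annihilator in
$L(\lam)\otimes L(\lam)^*$ of the image of $H$ is a submodule, and
$v\otimes v^*$ generates $L(\lam)\otimes L(\lam)^*$. So $H$ acts as zero if
and only if $v^*(fv)=0$ for all $f\in H$. For fixed $f$, the scalar
$v^*(fv)$ is a polynomial in $\lam$. By the previous paragraph, one of
these polynomials is non-zero on our space of weights.

(2) The module $M^\lam$ is a sum of $L(\lam)$ and of modules $L(\kappa)$
with $\kappa\rhd\lam$, and $L(\kappa)\subseteq M^\kappa$. So the first two
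assertions follow from Theorem \ref{main}.

Now let $\gamma=\gamma_{n,r}$. The Tur\'an sequence $\bm$ satisfies all the
inequalities of Definition \ref{adm} for $\gamma$ with equality, so
$N(\gamma)=T_{r+1}(n)$. Let $\kappa\unrhd\gamma$. Then $\kappa$ has at most
$r$ parts. If $N(\kappa)=T_{r+1}(n)$, then $\kappa$ has exactly $r$ parts
and a rearrangement of $\bm$ is $\kappa$-admissible. Hence $\bm$ itself is
$\kappa$-admissible. This says that $\gamma\unrhd\kappa$, so
$\kappa=\gamma$.

(3) The upper bound follows from (1). The diagram of $\lam$ contains that
of $\gamma_{n-r,r}$, and the columns of the resulting skew diagram have
length at most $r$. By the branching rule, the restriction of $L(\lam)$ to
$\gl_{n-r}$ contains the irreducible module of highest weight
$\gamma_{n-r,r}$. Now apply (2) with $n-r$ in place of $n$.
\end{proof}

\begin{remark}
The inequality in Corollary \ref{irr}(2) can be strict. For instance,
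$L(1^{n-1})$ is isomorphic to $V^*$ as an $\fsl_n$-module, so its degree is
$2n$. The exact value of $d(L(\lam))$ for an arbitrary dominant weight
$\lam$ is not determined by the results above.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} S.~A. Amitsur and J. Levitzki, Minimal identities for algebras,
{\it Proc. Amer. Math. Soc.} {\bf 1} (1950), 449--463.

\bibitem{DY} A. Dzhumadil'daev and D. Yeliussizov, Path decompositions of
digraphs and their applications to Weyl algebra, arXiv:1408.6764.

\bibitem{HP} F. Huber and C. Procesi, Tensor polynomial identities,
arXiv:2011.04362.

\bibitem{K1} B. Kostant, A theorem of Frobenius, a theorem of
Amitsur--Levitski and cohomology theory, {\it J. Math. Mech.} {\bf 7}
(1958), 237--264.

\bibitem{K2} B. Kostant, A Lie algebra generalization of the
Amitsur--Levitski theorem, {\it Adv. Math.} {\bf 40} (1981), 155--175.

\bibitem{K3} B. Kostant, Generalized Amitsur--Levitski theorem and equations
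for sheets in a reductive complex Lie algebra, arXiv:1309.7076.

\bibitem{Mac} I.~G. Macdonald, {\it Symmetric Functions and Hall
Polynomials}, second edition, Oxford University Press, 1995.

\bibitem{PT} T.~A. Pham and H. Tan, Nonzero central quotients of the Virasoro
enveloping algebra are simple, arXiv:2611.33310.

\bibitem{P} C. Procesi, On the theorem of Amitsur--Levitzki, arXiv:1308.2421.

\bibitem{Ros} S. Rosset, A new proof of the Amitsur--Levitski identity,
{\it Israel J. Math.} {\bf 23} (1976), 187--188.

\bibitem{Row} L.~H. Rowen, Standard polynomials in matrix algebras,
{\it Trans. Amer. Math. Soc.} {\bf 190} (1974), 253--284.

\bibitem{Sh} V. Shander, Invariant functions on supermatrices,
arXiv:math/9810112.

\end{thebibliography}

\end{document}
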